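\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}^{\mathrm{Ch}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\title{Continuation and convergence for the conformal Chern--Calabi flow at the critical curvature exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We consider the conformal Chern--Calabi flow in complex dimension $n\ge3$
under conditions on the scale-invariant $L^n$ norm of the Chern scalar
curvature. The known convergence theorems require an exponent $p>n$.
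Every global solution with bounded $L^n$ curvature converges smoothly.
Under the same bound, a finite-time singularity forces both the positive
and the negative part of the curvature to concentrate at one point, so an
additional one-sided bound gives global existence. With no a priori bound,
a solution converges if and only if the $n$th power of its curvature is
uniformly integrable along one sequence of times tending to the maximal
time. The known stability theorems under small initial curvature extend
to $p=n$. We do not decide whether the $L^n$ bound alone excludes
finite-time singularities.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 53E30; Secondary 35K35, 53C55, 35B40.
\smallskip

\noindent\textit{Keywords.} Chern scalar curvature, conformal gradient
flow, critical norm, $\eps$-regularity, smooth convergence.

\section{Introduction}

This paper takes the convergence theory of Chen, Ma and
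Sheng~\cite{CMS26} for the conformal Chern--Calabi flow to the curvature
exponent that is invariant under scaling.

Throughout, $(M,\omega)$ is a closed connected Hermitian manifold of
complex dimension $n\ge3$, and $d\mu=\omega^n/n!$ has mass one. We write
$L=\operatorname{tr}_\omega\sqrt{-1}\partial\bar\partial$ for the Chern
Laplacian, $L^*$ for its adjoint in $L^2(d\mu)$, and $R$ for the Chern
scalar curvature. The curvature, volume form and energy of
$\omega_f=e^f\omega$ are
$$
R_f=e^{-f}(R-nLf),\qquad d\mu_f=e^{nf}d\mu,\qquad
E(f)=\int_MR_f^2\,d\mu_f.
$$
Call $f$ \emph{normalized} if $\mu_f(M)=1$. The flow is
\begin{equation}\label{eq:flow}
f_t=2ne^{-nf}L^*\bigl(e^{(n-1)f}R_f\bigr)-(n-2)R_f^2+(n-2)E(f).
\end{equation}
It preserves normalization and satisfies
\begin{equation}\label{eq:diss}
\frac d{dt}E(f)=-\int_Mf_t^2\,d\mu_f
=-\frac4{n^2}\|\partial_te^{nf/2}\|_{L^2(d\mu)}^2.
\end{equation}
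A \emph{solution} of \eqref{eq:flow} will mean a maximal smooth solution on
$[0,T_{\max})$ with normalized initial value. We say that it
\emph{converges} if $T_{\max}=\infty$ and $f(t)$ tends in every $C^k$ norm
to a smooth critical point of $E$ on the normalized functions.

Sheng and Ma~\cite{SM26} studied the flow on complex surfaces. For
$n\ge3$, Chen, Ma and Sheng proved that a solution converges if
$\|R_f\|_{L^p(d\mu_f)}$ stays bounded for some
$p>n$~\cite[Theorem~1.2]{CMS26}. On flat complex three-tori they later
constructed, for any $p<3$, solutions with a finite-time singularity for
which both $\|R_f\|_{L^p(d\mu_f)}$ and $\max R_f^+$ stay arbitrarily
small~\cite[Corollary~1.2]{CMS26b}. They also showed there that a
logarithmically improved weak $L^3$ bound forces the Type-I rate. At the
remaining exponent $p=n$, a curvature bound controls $f$ in $W^{2,n}$. This
does not bound $f$ in $L^\infty$, so the equation need not be uniformly
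parabolic.

Our main result concerns this exponent. Write
$R_f^\pm=\max\{\pm R_f,0\}$.

\begin{theorem}\label{thm:main}
Let $f$ be a solution of \eqref{eq:flow} such that
\begin{equation}\label{eq:Ln}
\sup_{0\le t<T_{\max}}\|R_f(t)\|_{L^n(d\mu_f(t))}\le N<\infty.
\end{equation}
\begin{enumerate}
\item[(a)] If $T_{\max}=\infty$, then $f$ converges.
\item[(b)] If $T=T_{\max}<\infty$, there is $x_0\in M$ such that, for
every $0<\beta<1/4$ and for both signs,
$$
\liminf_{t\uparrow T}\int_{B(x_0,(T-t)^\beta)}(R_f^\pm)^n\,d\mu_f\ge\eps.
$$
The balls are those of the background, and $\eps>0$ depends only on
$\omega$ and $N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:onesided}
Assume \eqref{eq:Ln}. Suppose that, for one choice of sign and one
sequence $t_j\uparrow T_{\max}$,
$$
\lim_{A\to\infty}\sup_j\int_{\{\pm R_f(t_j)>A\}}|R_f(t_j)|^n\,d\mu_f(t_j)=0.
$$
Then $T_{\max}=\infty$ and $f$ converges. In particular, this holds under
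\eqref{eq:Ln} if $R_f$ is bounded above or bounded below.
\end{corollary}

When both signs are controlled along the sequence, nothing is needed at
other times. The resulting condition is necessary and sufficient.

\begin{theorem}\label{thm:sequence}
A solution of \eqref{eq:flow} converges if and only if there is a sequence
$t_j\uparrow T_{\max}$ such that
\begin{equation}\label{eq:UI}
\lim_{A\to\infty}\sup_j\int_{\{|R_f(t_j)|>A\}}|R_f(t_j)|^n\,d\mu_f(t_j)=0.
\end{equation}
\end{theorem}

Condition \eqref{eq:UI} follows from a bound on
$\int_M|R_f|^n\Phi(|R_f|)\,d\mu_f$ at the times $t_j$, for any $\Phi\ge0$
tending to infinity. Thus the hypotheses of both
Corollary~\ref{cor:onesided} and Theorem~\ref{thm:sequence} are weaker than
that of \cite[Theorem~1.2]{CMS26}.

We turn to conditions on the initial metric alone. For $p>n$ the following
is contained in \cite[Theorem~1.3 and Corollary~1.4]{CMS26}.

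\begin{theorem}\label{thm:small}
There are $\delta,\beta,C_k>0$, depending only on $\omega$ and, for $C_k$,
on $k$, with the following property. Let $f_0$ be smooth and normalized,
and assume one of these conditions:
\begin{enumerate}
\item[(i)] $R=0$ and $\|R_{f_0}\|_{L^n(d\mu_{f_0})}\le\delta$;
\item[(ii)] $\omega$ is Chern--Ricci-flat or positive K\"ahler--Einstein, and
$$
\bigl\|\Ric(\omega_{f_0})-\tfrac1nR_{f_0}\,\omega_{f_0}
\bigr\|_{L^n(\omega_{f_0},d\mu_{f_0})}\le\delta.
$$
\end{enumerate}
Then the solution is global, and $\|f(t)\|_{C^k}\le C_ke^{-\beta t}$ for
$t\ge2$ and all $k\ge0$.
\end{theorem}

These hypotheses allow $\|f_0\|_\infty$ to be arbitrarily large. For $n=3$,
the examples of \cite{CMS26b} show that the exponent $n$ cannot be lowered
in Corollary~\ref{cor:onesided}, Theorem~\ref{thm:sequence} or
Theorem~\ref{thm:small}.

One question is left open: we do not prove that the alternative in
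Theorem~\ref{thm:main}(b) never occurs. For the Navier--Stokes equations,
Escauriaza, Seregin and \v Sver\'ak~\cite{ESS03} exclude the analogous
alternative by backward uniqueness for the heat operator in a half-space.
That property fails for $\partial_t+\Delta^2$. Indeed, the function whose
Laplace transform in $-t$ is $e^{-x_1\lambda^{1/4}}$ is a nonzero bounded
solution on $\{x_1>1,\ t<0\}$, and it vanishes at $t=0$.

For comparison, Li, Zhang and Zheng~\cite{LZZ23} extend the K\"ahler Calabi
flow under an $L^p$ scalar curvature bound with $p>n$.
Theorem~\ref{thm:main}(a) is analogous to the theorem of Gallagher, Iftimie
and Planchon~\cite{GIP03} on global Navier--Stokes solutions in critical
spaces.

The main estimate is an $\eps$-regularity statement at a single scale,
valid however large $N$ is. A Liouville theorem and a concentration
argument in the manner of Lions~\cite{Lions85} show that the dissipation
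controls two derivatives of the curvature. This gives a Caccioppoli
inequality, and decay then follows by compactness, as in Lin's
proof~\cite{Lin98} of the Caffarelli--Kohn--Nirenberg theorem. At a finite
time we use a blow-up limit with trivial terminal value, an idea taken
from \cite{ESS03}. We show that this limit is integrable in space, which
prevents its curvature from having a sign. Local existence, the gradient
inequality and $C^0$ stability are quoted from \cite{CMS26}.

Section~\ref{sec:elliptic} contains the rescaling conventions and the
elliptic estimates, and Section~\ref{sec:decay} the $\eps$-regularity.
Parts (a) and (b) of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:global} and~\ref{sec:finite}.
Theorems~\ref{thm:sequence} and~\ref{thm:small} are proved in
Section~\ref{sec:initial}.

\section{Rescaling and elliptic estimates}\label{sec:elliptic}

Put $d=2n$ and $c=(n-2)/2$. Let $\gamma$ be the Riemannian metric for which
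$L=\Delta_\gamma+b\cdot\nabla$ with a vector field $b$. Its volume form is
a constant multiple of $d\mu$. Unmarked norms, integrals and balls refer
to $\gamma$ or to the rescaling of $\gamma$ in use. The mean of $g$ over $B$
is $g_B$, and $Q_\rho(x)=B_\rho(x)\times(-\rho^4,0)$.

\subsection{The unnormalized equation}

For a function $g$, set
$$
S=Lg-\frac Rn,\qquad W=e^{(n-2)g}S.
$$
Then $(R_g^\pm)^nd\mu_g=n^n(S^\mp)^nd\mu$. If $f$ solves \eqref{eq:flow},
$\zeta'=-(n-2)E(f)$ and $\tau'=2n^2e^{2\zeta}$, then
$g(\tau(t))=f(t)+\zeta(t)$ solves
\begin{equation}\label{eq:U}
e^{ng}g_t+L^*W+cSW=0,
\end{equation}
where the new time is again called $t$. This change leaves $S$ unaltered.
On a bounded time interval $\zeta$ is bounded and the change of time is
bi-Lipschitz.

The estimate $\|g-g_M\|_{W^{2,n}}\le C\|Lg\|_{L^n}$
\cite[Lemma~2.2]{CMS26} and Sobolev embedding turn \eqref{eq:Ln} into
\begin{equation}\label{eq:Lambda}
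\|S\|_{L^n}+\|\nabla^2g\|_{L^n}+\|\nabla g\|_{L^d}\le\Lambda,
\qquad \Lambda=\Lambda(\omega,N).
\end{equation}
Unless stated otherwise, constants depend only on $\omega$ and $\Lambda$.

Let $M_r$ denote $M$ with the data $r^{-2}\gamma$, $r^2L$, $r^2R$. Here
$0<r\le r_0$, where $r_0\le1/2$ is so small that the injectivity radius of
$\gamma$ exceeds $10r_0$. For $a\in\R$, the map
\begin{equation}\label{eq:rescale}
g\longmapsto g(\cdot,t_0+e^{2a}r^4t)-a
\end{equation}
takes solutions of \eqref{eq:U} on $M$ to solutions on $M_r$. It multiplies
$S$ by $r^2$ and preserves \eqref{eq:Lambda}. The spaces $M_r$ have uniformly
bounded geometry, so local constants do not depend on $r$. As $r\to0$, in
normal coordinates, $L$ and $L^*$ tend smoothly to the Euclidean Laplacian
and $R$ tends to zero.

A solution of \eqref{eq:U} on $[t_1,t_0]$ is \emph{admissible} if it is
smooth on $[t_1,t_0)$, continuous with values in $L^1$ on $[t_1,t_0]$, and
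satisfies \eqref{eq:Lambda} at each time. The last time may thus be singular.

\begin{lemma}\label{lem:exp}
Suppose $\|\nabla g\|_{L^d}\le\Lambda$. Let $B'\subset B$ be balls of radii
$\rho'\le\rho\le10r_0$ in $M$. For all $k,\sigma>0$,
$$
\fint_Be^{k|g-g_B|}\le C_k,\qquad
e^{|g_{B'}-g_B|}\le C_\sigma(\rho/\rho')^\sigma.
$$
The same holds for all balls in $\R^d$, and for $B=M$ with $\rho=1$. If $g$
is normalized, then $|g_M|\le C$.
\end{lemma}

\begin{proof}
The first bound follows from Trudinger's inequality. By Jensen's inequality
it gives $e^{k|g_{B'}-g_B|}\le C_k(\rho/\rho')^d$; take $k=d/\sigma$. For
normalized $g$ we get $e^{ng_M}\le1\le Ce^{ng_M}$.
\end{proof}

On a unit ball where the mean of $g$ is bounded, H\"older's inequality
therefore removes any factor $e^{kg}$ at an arbitrarily small cost in the
exponent. We use this without further comment.

\begin{lemma}\label{lem:time}
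Let $g$ be admissible on $M_r$. For $\psi\in C_c^\infty(B_1)$,
\begin{equation}\label{eq:time}
\left|\frac d{dt}\int\psi g\right|
\le C\|\psi\|_{C^2}\,e^{-2g_{B_1}}\|S\|_{L^2(B_1)}.
\end{equation}
For each $\Theta\ge1$ there are $r_\Theta,C_\Theta>0$ as follows. If
$r\le r_\Theta$, the time interval is $[-\Theta,0]$ and
$|g_{B_1}(0)|\le2$, then $|g_{B_1}(t)|\le C_\Theta$ on $[-\Theta,0]$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the derivative equals
$-\int WL(\psi e^{-ng})-c\int\psi e^{-2g}S^2$. Its modulus is at most
$$
C\|\psi\|_{C^2}\int_{B_1}e^{-2g}|S|\,(1+|\nabla g|^2+|S|).
$$
The bracket is bounded in $L^n$, and $1/2+1/n<1$. This proves
\eqref{eq:time}.

Let $\rho\ge1$ and $r\rho\le r_0$. Let $m(t)$ be the mean of $g(t)$ against
a nonnegative bump function of mass one at scale $\rho$, supported in
$B_\rho$. Then $|m-g_{B_\rho}|\le C$, and \eqref{eq:time} on $M_{r\rho}$
gives $|(e^{2m})'|\le C\rho^{-4}$. Lemma~\ref{lem:exp} gives
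$C^{-1}\rho^{-1}\le e^{2m(0)}\le C\rho$. Choose $\rho$ with
$\rho^3\ge2C^2\Theta$. Then $m$ is bounded on $[-\Theta,0]$, and so is
$g_{B_1}$ by Lemma~\ref{lem:exp}.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $g_k$ be admissible on $M_{r_k}\times[-\Theta,0]$, with $r_k\to0$ and
$|(g_k)_{B_1(x_k)}(0)|\le2$. In normal coordinates at $x_k$, a subsequence
satisfies
$$
g_k\to F,\qquad e^{\kappa g_k}\to e^{\kappa F}
\qquad\text{in }C([-\Theta,0];L^\sigma_{\mathrm{loc}}(\R^d))
$$
for all $\kappa\in\R$ and $\sigma<\infty$. For every $t$, we have
$S_k(t)\rightharpoonup\Delta F(t)$ in $L^n_{\mathrm{loc}}$, and $F(t)$
satisfies \eqref{eq:Lambda} on $\R^d$. The same holds for sequences of
functions on a single time slice.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:time}, the $g_k(t)$ are locally bounded in $W^{2,n}$ and
equicontinuous in $t$ as distributions. Apply the theorems of Rellich and
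Arzel\`a--Ascoli, and use Lemma~\ref{lem:exp} for the exponentials.
\end{proof}

\subsection{Stationary solutions and the dissipation}

Until the end of Section~\ref{sec:finite}, fix exponents with
$$
\frac{2n}{n+1}<p<2,\qquad \frac1s=\frac1p-\frac2d,\qquad
\frac1{p_1}=\frac1p-\frac1d.
$$
Then $s>n/(n-1)$ and $p_1>2$.

\begin{lemma}\label{lem:liouville}
Let $F$ be a function on $\R^d$ with $\nabla^2F\in L^n$ and
$\nabla F\in L^d$. Suppose that $W=e^{(n-2)F}\Delta F$ lies in $L^s$ and
that $\Delta W+c(\Delta F)W=0$ in distributions. Then $W=0$.
\end{lemma}

\begin{proof}
We first improve the integrability by the argument of Brezis and
Kato~\cite{BK79}. Let $I=(-\Delta)^{-1}$ and $V=c\Delta F$. The function
$W-I(VW)$ is harmonic and lies in $L^s$, so $W=I(VW)$. Write $V=V_1+V_2$,
with $V_1$ small in $L^n$ and $V_2$ bounded and compactly supported.

By the Hardy--Littlewood--Sobolev inequality, $u\mapsto I(V_1u)$ has norm
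at most $C_\sigma\|V_1\|_{L^n}$ on $L^\sigma$ for $n/(n-1)<\sigma<\infty$.
The Stein--Weiss inequality~\cite{SW58} gives
$$
\bigl\||x|^\beta Iu\bigr\|_{L^n}\le C\bigl\||x|^\beta u\bigr\|_{L^{n/2}}
\qquad(0\le\beta<2n-4).
$$
So the same operator is small on $\{u:|x|^\beta u\in L^n\}$, where we take
$\beta=3(n-2)/2$. A Neumann series shows that $W$ belongs to any one of
these spaces once $I(V_2W)$ does, for a suitable splitting. If
$W\in L^{\sigma_0}$, then $I(V_2W)\in L^\sigma$ for all finite
$\sigma>n/(n-1)$ with $1/\sigma>1/\sigma_0-1/n$. Iteration gives
$W\in L^\sigma$ for all $n/(n-1)<\sigma<\infty$, and then
$|x|^\beta W\in L^n$. In particular $W\in L^2$, and $F$ is smooth by
elliptic regularity.

Lemma~\ref{lem:exp} gives $\fint_{B_\rho}e^{-2nF}\le C\rho$ for $\rho\ge1$.
Hence
$$
\|\Delta F\|_{L^2(|x|>1)}\le\bigl\||x|^\beta W\bigr\|_{L^n}
\left(\int_{|x|>1}|x|^{-3n}e^{-2nF}\right)^{\frac{n-2}{2n}}<\infty.
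$$
It follows that $\nabla^2F\in L^2$. Since $\nabla F\in L^d$, Hardy's
inequality gives $|\nabla F|/|x|\in L^2$.

Put $q=W\Delta F\ge0$ and $Z=x\cdot\nabla F$. Direct calculation gives
$W\Delta Z+cqZ=\frac12x\cdot\nabla q+2q$. Test the equation with
$\chi_\rho Z$, where $\chi_\rho$ is a standard cutoff between $B_\rho$ and
$B_{2\rho}$. This yields
$$
(n-2)\int\chi_\rho q\le C\int_{B_{2\rho}\setminus B_\rho}
|W|\left(|\nabla^2F|+\frac{|\nabla F|}{|x|}\right).
$$
The right-hand side tends to zero as $\rho\to\infty$, so $q=0$.
\end{proof}

The next estimate is linear in $W$, although the potential $cS$ is critical
and need not be small.

\begin{proposition}\label{prop:static}
Let $g$ be a smooth function on $M_r$ satisfying \eqref{eq:Lambda}, and put
$h=L^*W+cSW$. For every $\theta>0$ and $1/2\le\rho<\rho'\le1$,
$$
\|\nabla^2W\|_{L^p(B_\rho)}\le\theta\|\nabla^2W\|_{L^p(B_{\rho'})}
+C_\theta\|h\|_{L^p(B_{\rho'})}
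+C_\theta(\rho'-\rho)^{-d-2}\|W\|_{L^1(B_{\rho'})}.
$$
\end{proposition}

\begin{proof}
We claim that for every $\theta>0$,
\begin{equation}\label{eq:claim}
\|W\|_{L^s(B_{3/4})}\le\theta\|W\|_{W^{2,p}(B_1)}
+C_\theta\bigl(\|h\|_{L^p(B_1)}+\|W\|_{L^1(B_1)}\bigr).
\end{equation}
Assume this. Since $\|SW\|_{L^p}\le\Lambda\|W\|_{L^s}$, the interior $L^p$
estimate for $L^*$ gives the proposition for $\rho=1/2$ and $\rho'=1$.
Rescale this case to balls of radius $\rho'-\rho$, and sum $p$th powers over
a cover of $B_\rho$ with bounded overlap. This gives the general case.

Suppose \eqref{eq:claim} fails for some $\theta$. There are then $g_k$ for
which $U_k=W_k/\|W_k\|_{W^{2,p}(B_1)}$ satisfies
$$
\|U_k\|_{L^s(B_{3/4})}\ge\theta,\qquad
\|U_k\|_{L^1(B_1)}+\|L^*U_k+cS_kU_k\|_{L^p(B_1)}\to0.
$$
We locate a concentration ball by Hedberg's method~\cite{Hed72}, using
normal coordinates on $B_1$. Let $\cM$ be the maximal operator. Comparison
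with an averaged affine Taylor polynomial gives, for $x\in B_{3/4}$ and
$\rho\le1/4$,
$$
|U_k(x)|\le C\rho^2\cM(\mathbf1_{B_1}D^2U_k)(x)+C\fint_{B_\rho(x)}|U_k|.
$$
Let $m_k$ be the supremum of $\rho^{d/s}\fint_{B_\rho(x)}|U_k|$ over these
$x$ and $\rho$. Optimizing in $\rho$, with $2+d/s=d/p$, we obtain
$$
|U_k|\le Cm_k^{1-p/s}\cM(\mathbf1_{B_1}D^2U_k)^{p/s}+Cm_k.
$$
The maximal theorem gives $\theta\le Cm_k^{1-p/s}+Cm_k$, so $m_k$ is
bounded away from zero. Choose $x_k,\rho_k$ realizing at least half of
$m_k$. Then $\rho_k\to0$, because $U_k\to0$ in $L^1$.

Rescale by $\rho_k$ about $x_k$. Multiply $U_k$ by $\rho_k^{d/s}$, subtract
from $g_k$ its mean on the new unit ball, and keep the same names. The
$L^s$ norm of $U_k$ and the $L^p$ norms of $\nabla^2U_k$ and
$L^*U_k+cS_kU_k$ are unchanged. Along a subsequence, $g_k\to F$ as in
Lemma~\ref{lem:compact}, and $U_k\to U$ in $L^\sigma_{\mathrm{loc}}$ for all
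$\sigma<s$. The limit $U$ is a nonzero element of $L^s(\R^d)$. Since
$s>n/(n-1)$, we can pass to the limit and obtain
$$
\Delta U+c(\Delta F)U=0.
$$
Here $\Delta F\not\equiv0$, since otherwise $U$ would be harmonic.

There are constants $\kappa_k>0$ with $U_k=\kappa_ke^{(n-2)g_k}S_k$. Both
$U_k$ and $e^{(n-2)g_k}S_k$ have nonzero limits in distributions. Hence
$\kappa_k\to\kappa\in(0,\infty)$ and $U=\kappa e^{(n-2)F}\Delta F$. This
contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\section{Local energy estimates and decay}\label{sec:decay}

\subsection{A Caccioppoli inequality}

\begin{proposition}\label{prop:cacc}
Let $g$ be admissible on $M_r\times[-1,0]$, with $|g_{B_1}(t)|\le A$. Put
$X=\|S\|_{L^2(Q_1)}$ and $J=(-1/2,0)$. Then
$$
\sup_{t\in\overline J}\|S(t)\|_{L^p(B_{1/2})}+\|S\|_{L^2(J;H^1(B_{1/2}))}
+\|g_t\|_{L^2(J;L^p(B_{1/2}))}\le C_AX.
$$
\end{proposition}

\begin{proof}
Fix $t_1\in J$. For $1/2\le\rho\le1$, define the finite quantities
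$$
\Psi(\rho)=\int_{-\rho}^{t_1}\|\nabla^2W\|_{L^p(B_\rho)}^2dt,\qquad
D(\rho)=\sup_{-\rho\le t\le t_1}\int_{B_\rho}SW
+\int_{-\rho}^{t_1}\!\!\int_{B_\rho}e^{ng}g_t^2.
$$
Let $\rho<\rho'\le1$ and $\delta=\rho'-\rho$. Take $\phi=\chi^4$, where
$\chi$ is a standard cutoff equal to one on $B_\rho\times[-\rho,0]$ and
supported in $B_{\rho'}\times(-\rho',0]$. Since
$(SW)_t=2cSWg_t+2WLg_t$, equation \eqref{eq:U} gives
$$
\frac d{dt}\int\phi SW+2\int\phi e^{ng}g_t^2
=\int\phi_tSW+2\int g_t\bigl(L^*(\phi W)-\phi L^*W\bigr).
$$
The last bracket is bounded by $C\delta^{-2}\chi^2(|\nabla W|+|W|)$. Fix
$2<\sigma<p_1$. Young's inequality gives
$$
D(\rho)\le C\delta^{-4}\int_{-\rho'}^{t_1}
\|W\|_{W^{1,\sigma}(B_{\rho'})}^2dt.
$$
As $\sigma<p_1$, the Gagliardo--Nirenberg inequality gives
$$
\|W\|_{W^{1,\sigma}}\le C\|\nabla^2W\|_{L^p}^\alpha\|W\|_{L^1}^{1-\alpha}
+C\|W\|_{L^1}
$$
with some $\alpha<1$. Also $\|W\|_{L^1(B_1)}\le C\|S\|_{L^2(B_1)}$. So
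there is $m\ge2d+4$ such that, for every $\theta>0$,
\begin{equation}\label{eq:D}
D(\rho)\le\theta\Psi(\rho')+C_\theta\delta^{-m}X^2.
\end{equation}
In Proposition~\ref{prop:static} we have $h=-e^{ng}g_t$, and
$\|h\|_{L^p}\le C\|e^{ng/2}g_t\|_{L^2}$ because $p<2$. Therefore
$$
\Psi(\rho)\le\tfrac14\Psi(\rho')+CD(\rho')+C\delta^{-m}X^2.
$$
Combining the last two estimates at an intermediate radius gives
$\Psi(\rho)\le\frac12\Psi(\rho')+C\delta^{-m}X^2$. The usual iteration
lemma~\cite[Chapter~V, Lemma~3.1]{Gia83} yields $\Psi(3/4)\le CX^2$. Then
\eqref{eq:D} gives $D(1/2)\le CX^2$. Both bounds are uniform in $t_1$.

The bound on $D$ controls the first and third terms in the proposition. For
the second, use
$$
\nabla S=e^{-(n-2)g}\bigl(\nabla W-(n-2)W\nabla g\bigr).
$$
The bracket has $L^{p_1}$ norm at most $C\|W\|_{W^{2,p}}$, and $p_1>2$.
\end{proof}

Since $S_t=Lg_t$, the functions $S/X$ are equicontinuous in time with values
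in $W^{-2,p}(B_{1/2})$. By the Aubin--Lions lemma they are precompact in
$L^2(B_{1/2}\times J)$. In particular, in Lemma~\ref{lem:compact},
\begin{equation}\label{eq:strong}
S_k\to\Delta F\quad\text{strongly in }L^2(B_\rho\times(1-\Theta,0))
\text{ for every }\rho.
\end{equation}

\subsection{Decay of the curvature}

For an admissible solution on $M$, define
$$
\ell(x,t,r)=r^4e^{2g_{B_r(x)}(t)},\qquad
X(x,t,r)^2=\frac{r^{4-d}}{\ell}\int_{t-\ell}^t\int_{B_r(x)}S^2,
$$
whenever $[t-\ell,t]$ lies in its time interval. Thus $X$ is the
$L^2(Q_1)$ norm of $S$ after the rescaling \eqref{eq:rescale} with
$a=g_{B_r(x)}(t)$. If $g_M$ is bounded, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:ell}
C_\sigma^{-1}r^{4+\sigma}\le\ell(x,t,r)\le C_\sigma r^{4-\sigma}
\qquad(\sigma>0),
\end{equation}
with constants depending also on that bound.

\begin{proposition}\label{prop:decay}
There are $\theta\in(0,1/4)$ and $\eps_0,r_*,C>0$ such that, if $r\le r_*$
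and $X(x,t,r)\le\eps_0$, then
\begin{align}
X(x,t,\theta r)&\le\theta X(x,t,r),\label{eq:decay1}\\
X(x,t,\theta r)&\le\theta^{d+1}X(x,t,r)+C\|S(t)\|_{L^n(B_r(x))}.
\label{eq:decay2}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exp}, $\ell(x,t,\theta r)\le\ell(x,t,r)$ for small
$\theta$. We fix $\theta$ below, in terms of $\Lambda$ and $n$ only. Suppose
that one of the two inequalities fails with $\eps_0=r_*=1/k$ and $C=k$, for
infinitely many $k$. After rescaling we have admissible $g_k$ on
$M_{r_k}\times[-1,0]$, with $r_k\to0$, $(g_k)_{B_1}(0)=0$ and
$0<X_k=\|S_k\|_{L^2(Q_1)}\to0$.

Let $H$ be the limit given by Lemma~\ref{lem:compact}. On $B_1$ it is
harmonic, and by \eqref{eq:time} it is independent of time. Its mean on
$B_1$ is zero and $\|\nabla H\|_{L^d}\le\Lambda$. Hence $H(0)=0$, and all
derivatives of $H$ on $B_{1/2}$ are bounded in terms of $\Lambda$.

By Proposition~\ref{prop:cacc}, along a subsequence,
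$$
u_k=S_k/X_k\to u\ \text{ in }L^2(B_{1/2}\times J),\qquad
(g_k)_t/X_k\rightharpoonup v\ \text{ in }L^2(J;L^p(B_{1/2})).
$$
The same proposition shows that $S_kW_k/X_k$ is $O(X_k)$ in
$L^1(B_{1/2}\times J)$. So $u_t=\Delta v$ and
$e^{nH}v+\Delta(e^{(n-2)H}u)=0$. That is,
\begin{equation}\label{eq:linear}
u_t+\Delta\bigl(e^{-nH}\Delta(e^{(n-2)H}u)\bigr)=0,\qquad \|u\|_{L^2}\le1.
\end{equation}
This equation is uniformly parabolic with smooth coefficients. Interior
estimates show that $u$ is smooth on $\overline{Q_{1/4}}$, with every
derivative bounded in terms of $\Lambda$.

The mean of $g_k(0)$ on $B_\theta$ tends to $H(0)=0$. Hence the time scale
at radius $\theta$ tends to $\theta^4$, and
$$
\frac{X_k(\theta)}{X_k}\longrightarrow\theta^{-d/2}\|u\|_{L^2(Q_\theta)}
\le C\theta^2\sup_{Q_\theta}|u|,
$$
where $X_k(\theta)$ is the quantity $X$ at radius $\theta$. For small
$\theta$ the limit is less than $\theta$. So \eqref{eq:decay1} holds for
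large $k$.

If \eqref{eq:decay2} fails, then
$k\|u_k(0)\|_{L^n(B_1)}\le X_k(\theta)/X_k$, which is bounded.
Equicontinuity in time gives $u(\cdot,0)=0$ on $B_{1/4}$. By
\eqref{eq:linear}, all time derivatives of $u$ vanish there as well. Thus
$|u|\le C|t|^d\le C\theta^{4d}$ on $Q_\theta$. For small $\theta$ the limit
above is less than $\theta^{d+1}$, a contradiction.
\end{proof}

We decrease $r_*$ so that Lemma~\ref{lem:time} applies with $\Theta=1$
whenever $r\le r_*$.

\begin{corollary}\label{cor:holder}
Let $g$ be smooth at time $t$, and let $\rho_0>0$. Suppose that for each
$x\in M$ there is $r\in[\rho_0,r_*]$ with $X(x,t,r)\le\eps_0$. Then
$[g(t)]_{C^{1/2}(M)}\le C(\rho_0)$.
\end{corollary}

\begin{proof}
Iteration of \eqref{eq:decay1} gives $X(x,t,\theta^jr)\le\theta^j\eps_0$.
Apply Proposition~\ref{prop:cacc} at each of these scales. It gives
$\int_{B_\rho(x)}|S(t)|\le C(\rho_0)\rho^{d-1}$ for $\rho\le\rho_0/2$, and
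for larger $\rho$ this follows from \eqref{eq:Lambda}. Since
$\nabla g\in L^d$, the function $\Delta_\gamma g=S+R/n-b\cdot\nabla g$ obeys
the same bound. The Green function of $\Delta_\gamma$ satisfies
$|G|\le C\operatorname{dist}^{2-d}$ and
$|\nabla G|\le C\operatorname{dist}^{1-d}$. Summation over dyadic annuli
gives $|g(x)-g(x')|\le C\delta\log(2+1/\delta)$, where
$\delta=\operatorname{dist}(x,x')$.
\end{proof}

\section{Convergence of global solutions}\label{sec:global}

We use the following results of \cite{CMS26}, in addition to its
Theorem~1.2 recalled in the introduction.
\begin{enumerate}
\item[(L)] \cite[Proposition~3.1]{CMS26}. For each $A$ there are
$\delta_A,\rho_A,c_A>0$ as follows. Let $f_0$ be smooth and normalized,
with $\|f_0\|_\infty\le A$. Suppose that $|f_0(x)-f_0(y)|\le\delta_A$
whenever $\operatorname{dist}(x,y)\le\rho$, for some $\rho\le\rho_A$. Then
\eqref{eq:flow} has a unique smooth solution on $[0,c_A\rho^4]$. On the
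second half of this interval its $C^k$ norms are bounded in terms of
$A,\rho,k$.
\item[(G)] \cite[Lemma~5.1]{CMS26}. Each smooth normalized critical point
$f_\infty$ has a $C^{4,1/2}$ neighborhood in which solutions satisfy
$|E(f)-E(f_\infty)|^\vartheta\le C\|f_t\|_{L^2(d\mu_f)}$, for some
$\vartheta\in[1/2,1)$.
\end{enumerate}
The proof of the next lemma is Simon's argument~\cite{Simon83}, arranged as
in \cite[Section~5]{CMS26}.

\begin{lemma}\label{lem:one}
Let $f$ be a solution of \eqref{eq:flow}. If $f(t_j)$ is bounded in
$C^{1/2}$ for some sequence $t_j\uparrow T_{\max}$, then $f$ converges.
\end{lemma}

\begin{proof}
By (L), there is $\tau>0$ such that $f$ exists on $[t_j,t_j+\tau]$ and is
bounded in each $C^k$ on $[t_j+\tau/2,t_j+\tau]$, uniformly in $j$. Hence
$T_{\max}=\infty$. By \eqref{eq:diss}, choose
$t_j'\in[t_j+\tau/2,t_j+3\tau/4]$ with $\|f_t(t_j')\|_{L^2(d\mu_f)}\to0$.
A subsequence of $f(t_j')$ tends smoothly to a critical point $f_\infty$,
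and $E(f(t))$ decreases to $E(f_\infty)$.

Choose $\eta>0$ so that (L) applies, with a common lifetime
$\tau'\le\tau/4$, to all smooth normalized functions within $\eta$ of
$f_\infty$ in $C^0$. Let $I_j$ be the maximal interval starting at $t_j'$ on
which $\|f-f_\infty\|_\infty<\eta$. The union of the sets $f(I_j)$ is
bounded in every $C^k$. On the first $\tau'$ units of time this is already
known, and at later times it follows by restarting at $t-\tau'$.

By compactness there is $\eta'>0$ with the following property. A member of
this union with $\|e^{nf/2}-e^{nf_\infty/2}\|_{L^2}\le\eta'$ lies in the
neighborhood of (G), and within $\eta/2$ of $f_\infty$ in $C^0$. While this
inequality holds, either $f$ has become stationary, or
$$
\|\partial_te^{nf/2}\|_{L^2}\le
-C\frac d{dt}\bigl(E(f)-E(f_\infty)\bigr)^{1-\vartheta}.
$$
The length traveled in $L^2$ is thus at most
$C(E(f(t_j'))-E(f_\infty))^{1-\vartheta}$, which tends to zero. So the
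inequality persists and $I_j=[t_j',\infty)$ for large $j$. The curvature is
therefore bounded, and \cite[Theorem~1.2]{CMS26} gives convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $t_j\to\infty$ such that $f(t_j)$ converges weakly in $W^{2,n}$ to
some $f_\infty$, and put $S_\infty=Lf_\infty-R/n\in L^n$. Let $g_j$ be the
solution of \eqref{eq:U} on $[-1,0]$ obtained from $f$ by taking
$\zeta(t_j)=\tau(t_j)=0$. It involves only times in $[t_j-1,t_j]$, and its
means over $M$ are uniformly bounded. By \eqref{eq:diss},
$$
\sup_{t_j-1\le t\le t_j}\|e^{nf(t)/2}-e^{nf(t_j)/2}\|_{L^2}\to0.
$$
Hence $S_j(t)\rightharpoonup S_\infty$ for every $t\in[-1,0]$.
Proposition~\ref{prop:cacc}, on a fixed finite cover, makes this
convergence strong in $L^2(M\times(-1/2,0))$.

For small $r$, H\"older's inequality and \eqref{eq:ell} give
$$
X_j(x,0,r)\le C\|S_\infty\|_{L^n(B_r(x))}
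+C_r\|S_j-S_\infty\|_{L^2(M\times(-1/2,0))}.
$$
Fix $r\le r_*$ so that the first term is at most $\eps_0/2$ for all $x$. For
large $j$, Corollary~\ref{cor:holder} then bounds $f(t_j)=g_j(0)$ in
$C^{1/2}$. Lemma~\ref{lem:one} completes the proof.
\end{proof}

\section{A curvature criterion for continuation}\label{sec:finite}

\subsection{Blow-up limits with trivial terminal value}

\begin{proposition}\label{prop:null}
Let $g_k$ be admissible on $M_{r_k}\times[-k,0]$, with $r_k\to0$. Suppose
that $g_k\to F$ as in Lemma~\ref{lem:compact}, for every $\Theta$. Assume
that $F(\cdot,0)=0$ and that $\|S_k(0)\|_{L^n(B_\rho)}\to0$ for every
$\rho$. If $\Delta F(\cdot,-1)$ does not change sign, then $\Delta F=0$ on
$\R^d\times(-1,0)$.
\end{proposition}

\begin{proof}
Put $Y(x,\rho)=\rho^{-d/2}\|\Delta F\|_{L^2(Q_\rho(x))}$. All means of
$g_k(0)$ over fixed balls tend to zero. So \eqref{eq:strong} gives
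$X_k(x,0,\rho)\to Y(x,\rho)$, and \eqref{eq:decay2} becomes
$$
Y(x,\rho)<\eps_0\quad\Longrightarrow\quad
Y(x,\theta\rho)\le\theta^{d+1}Y(x,\rho).
$$
H\"older's inequality gives
$Y(x,\rho)^n\le C\rho^{-4}\int_{Q_\rho(x)}|\Delta F|^n$. Therefore $Y\le C$
and $\int_{\R^d}Y(x,\rho)^ndx\le C\rho^d$. The set where
$Y(x,\theta^{-j})\ge\eps_0$ thus has measure at most $C\theta^{-jd}$. Off
this set, $j$ iterations give $Y(x,1)\le\eps_0\theta^{j(d+1)}$. Summing over
$j$, we obtain
\begin{equation}\label{eq:L1}
\int_{\R^d}Y(x,1)\,dx<\infty.
\end{equation}

By Lemma~\ref{lem:time}, $|F_{B_1(x)}(t)|\le C$ for $-1\le t\le0$, uniformly
in $x$. Fix a radial $\psi\ge0$ of mass one in $C_c^\infty(B_1)$, and put
$G=\psi*F(\cdot,-1)$. Integration of \eqref{eq:time} from $-1$ to $0$ gives
$|G(x)|\le CY(x,1)$. Hence $G\in L^1$, and
$$
\int\chi_\rho\Delta G=\int G\Delta\chi_\rho\longrightarrow0
\qquad(\rho\to\infty),
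$$
with $\chi_\rho$ the cutoffs used earlier. Since $\Delta F(\cdot,-1)$ has
one sign, it vanishes. The harmonic function $F(\cdot,-1)$ then equals
$G\in L^1$, so it is zero.

Finally, multiply \eqref{eq:U} by $\chi_\rho$ and integrate over
$-1<t<0$. In the limit the terms $\int\chi_\rho e^{nF}$ at the two ends
cancel, and Fatou's lemma gives
$$
c\int_{-1}^0\!\int\chi_\rho e^{(n-2)F}(\Delta F)^2
\le\int_{-1}^0\!\int e^{(n-2)F}|\Delta F|\,|\Delta\chi_\rho|
\le C\rho^{-2}\int_{\R^d}Y(x,1)\,dx.
$$
Let $\rho\to\infty$ and use \eqref{eq:L1}.
\end{proof}

\subsection{Concentration of both signs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Pass to the solution $g$ of \eqref{eq:U}, and again call its finite maximal
time $T$. The change of time multiplies $T-t$ by a factor bounded above and
below. This is harmless, because the range of $\beta$ is open. The mean
$g_M$ is bounded. By \eqref{eq:time}, $g$ therefore has a limit at $T$ and
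is admissible on $[0,T]$.

There is a point $x_0$ such that
\begin{equation}\label{eq:singular}
X(x_0,T,r)\ge\eps_0\qquad\text{for all sufficiently small }r.
\end{equation}
Otherwise each $x$ has a radius $r\le r_*$ with $X(x,T,r)<\eps_0$. For fixed
$r$, the quantity $X$ is continuous in $(x,t)$ up to $t=T$. By compactness
of $M$, finitely many radii then serve for all $x$ and all $t$ near $T$.
Corollary~\ref{cor:holder} and Lemma~\ref{lem:one} would give
$T_{\max}=\infty$.

Suppose that no $\eps$ has the stated property. Then there are solutions
$g_k$ with the same $\Lambda$, times $T_k$, points $x_k$ satisfying
\eqref{eq:singular}, and $\beta_k<1/4$, such that
$$
\liminf_{t\uparrow T_k}\|S_k^\pm(t)\|_{L^n(B(x_k,(T_k-t)^{\beta_k}))}<1/k
$$
for one sign. We may assume that the sign is independent of $k$.

Fix $k$. By continuity and \eqref{eq:ell}, for $t$ near $T_k$ there is
$r(t)$ with $\ell(x_k,T_k,r(t))=T_k-t$, and $r(t)=o((T_k-t)^{\beta_k})$.
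We can thus choose $t_k$ so close to $T_k$ that, with $r_k=r(t_k)$, the
following hold: $k(T_k-t_k)\le T_k$, $kr_k\le1/k$, \eqref{eq:singular} holds
at radius $r_k$, and on the ball $B(x_k,kr_k)$
$$
\|S_k^\pm(t_k)\|_{L^n}+\|S_k(T_k)\|_{L^n}+\|\nabla g_k(T_k)\|_{L^d}\le2/k.
$$
For the last two terms we used absolute continuity of the integral.

Rescale at $(x_k,T_k)$ with radius $r_k$, taking for $a$ the mean of
$g_k(T_k)$ on $B(x_k,r_k)$. The time $t_k$ becomes $-1$. A diagonal
subsequence has a limit $F$ as in Lemma~\ref{lem:compact}. We have
$F(\cdot,0)=0$, and the weak limit $\Delta F(\cdot,-1)$ of $S_k(-1)$ has one
sign. Proposition~\ref{prop:null} gives $\Delta F=0$ on $Q_1$. But
\eqref{eq:strong} and \eqref{eq:singular} give
$\|\Delta F\|_{L^2(Q_1)}\ge\eps_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onesided}]
Suppose $T=T_{\max}<\infty$. By Lemma~\ref{lem:exp}, $e^{nf}$ is bounded in
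$L^2$, so $\mu_f(B(x_0,(T-t)^{1/8}))\to0$. For each fixed $A$, the set
$\{|R_f|\le A\}$ therefore contributes nothing to the limit in
Theorem~\ref{thm:main}(b). This contradicts the hypothesis. Hence
$T_{\max}=\infty$, and part (a) applies.
\end{proof}

\section{Convergence from critical initial curvature}\label{sec:initial}

\subsection{A common lifetime}

Let $\cM$ be the centered maximal operator of $(M,\gamma)$. Let $\Gamma$ be
the kernel of $e^{-\Delta^2}$ on $\R^d$, and let $C_*$ be twice the integral
of the least radially nonincreasing majorant of $|\Gamma|$. The first
estimate below uses a first-time selection as in
\cite[Proposition~4.4]{CMS26}, with a different weight.

\begin{lemma}\label{lem:pointwise}
Fix $\Lambda$ and $0<\eta<1$. There is $\delta>0$, and for each $A\ge1$
there is $\tau_A\in(0,1]$, with the following property. Let $g$ be a smooth
solution of \eqref{eq:U} on $M\times[0,\tau]$, where $\tau\le\tau_A$.
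Suppose that at each time it satisfies \eqref{eq:Lambda}, $|g_M|\le\Lambda$
and $\|(|S|-A)_+\|_{L^n}\le\delta$. Then, for $0<t\le\tau$,
\begin{gather}
t^{1/4}e^{-g/2}\sum_{j=1}^4|\nabla^jg|^{1/j}\le\eta,\qquad
e^{|g|}\le Ct^{-1/2},\label{eq:P}\\
|S(t)|\le C_*\cM S(0)
+\eta\left(\frac1t\int_0^t\cM\bigl(S(t')^2\bigr)dt'\right)^{1/2}.
\label{eq:max}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that the first inequality in \eqref{eq:P} holds up to time $t$. Fix
$x$ and put $r=t^{1/4}e^{-g(x,t)/2}$. Since
$|\nabla e^{-g/2}|\le\frac12t^{-1/4}$, we have $|g(\cdot,t)-g(x,t)|\le2$ on
$B_r(x)$. Lemma~\ref{lem:exp} gives $e^{|g(x,t)|}\le C(1+1/r)$. It follows
that $r\le Ct^{1/6}$ and $e^{|g(x,t)|}\le Ct^{-1/2}$.

Now apply \eqref{eq:rescale} at $(x,t)$, with this $r$ and $a=g(x,t)$. The
rescaled solution lives on $[-1,0]$, vanishes at the origin, and satisfies
\begin{equation}\label{eq:Pscaled}
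(1+t)^{1/4}e^{-g/2}\sum_{j=1}^4|\nabla^jg|^{1/j}\le\eta.
\end{equation}
For $t\ge-1+\kappa$, with $\kappa>0$, the equation gives
$|g_t|\le C_\kappa(\eta+r)(1+e^{-2g})$. Thus $g$, its first four spatial
derivatives and $g_t$ are bounded on a fixed cylinder at the origin. By
interpolation, the derivatives of order at most three are H\"older
continuous there. Interior Schauder estimates then bound all derivatives on
a smaller cylinder, including its top; compare \cite[Lemma~4.3]{CMS26}.

Suppose that the first inequality in \eqref{eq:P} fails for every $\delta$.
We obtain solutions with $\delta_k\to0$, constants $A_k$, and times $\tau_k$
so small that $A_k\tau_k^{1/3}\to0$. Rescale at a point where equality
first occurs. Since $A_kr_k^2\to0$, we have $S_k(0)\to0$ in
$L^n_{\mathrm{loc}}$. The limit of $g_k(\cdot,0)$ is therefore harmonic on
$\R^d$ with gradient in $L^d$, hence constant. By the Schauder bounds, all
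spatial derivatives at the origin tend to zero. This contradicts equality
in \eqref{eq:Pscaled}, and proves \eqref{eq:P}.

Suppose that \eqref{eq:max} fails for every $\delta$. By the first part, we
can choose counterexamples which satisfy \eqref{eq:P} with $\eta_k\to0$ in
place of $\eta$, and for which $\tau_k\to0$. Rescale at a point where
\eqref{eq:max} fails. The preceding bounds give $g_k\to0$ smoothly on
compact subsets of $\R^d\times(-1,0]$. Put $u_k=S_k/|S_k(0,0)|$. For every
$\rho$,
$$
\fint_{B_\rho}|u_k(-1)|\le\frac1{C_*},\qquad
\int_{-1}^0\fint_{B_\rho}u_k^2\le\eta^{-2}.
$$
Since $S_t=Lg_t$, the function $u_k$ solves the linear equation
$$
(u_k)_t+L\bigl(e^{-ng_k}L^*(e^{(n-2)g_k}u_k)\bigr)
+cL(e^{-2g_k}S_ku_k)=0.
$$
By interior estimates, a subsequence converges smoothly for $t>-1$ to a
solution of $u_t+\Delta^2u=0$ with $|u(0,0)|=1$. We may also assume that
$u_k(-1)$ converges weakly to a measure $\nu$ with
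$|\nu|(B_\rho)\le|B_\rho|/C_*$ for all $\rho$.

Apply Lemma~\ref{lem:time} with test function $L^*\psi$ and a partition of
unity. It shows that the functions $t\mapsto\int\psi u_k$ are uniformly
H\"older continuous on $[-1,0]$. So $\nu$ is the initial trace of $u$. Both
$u$ and $\nu$ have polynomial growth in the mean, so we may test against
the backward kernel. This gives $|u(0,0)|=|\int\Gamma\,d\nu|\le1/2$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:life}
There is $K=K(\omega)$ with the following property. For each $N>0$ there is
$\delta_N>0$, and for each $A\ge1$ there is $t_{N,A}\in(0,1]$, such that the
following holds. Let $f_0$ be smooth and normalized, and suppose that
$$
\|S(0)\|_{L^n}\le N,\qquad \|(|S(0)|-A)_+\|_{L^n}\le\delta
$$
for some $0<\delta\le\delta_N$. Then the solution of \eqref{eq:flow} exists
on $[0,t_{N,A}]$, and there
$$
\|S\|_{L^n}\le KN,\qquad\|(|S|-KA)_+\|_{L^n}\le K\delta,\qquad
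\|f(t)\|_{C^1}\le C_Nt^{-1/2}.
$$
\end{proposition}

\begin{proof}
Let $C_1\ge1$ bound the operators $u\mapsto\cM u$ and
$u\mapsto(\cM(u^2))^{1/2}$ on $L^n$. Such a constant exists because $n>2$.
Put $K=4C_*C_1$ and $\eta=1/(4C_1)$.

Consider an interval $[0,t]$, with $t\le1$, on which the first two asserted
bounds hold. There the associated solution $g$ with $g(0)=f_0$ satisfies
\eqref{eq:Lambda} and $|g_M|\le\Lambda$, for some
$\Lambda=\Lambda(\omega,N)$. Choose $\delta_N$ and $t_{N,A}$ so that
Lemma~\ref{lem:pointwise} applies with $KA$ and $K\delta$ when
$t\le t_{N,A}$. Taking $L^n$ norms in \eqref{eq:max} and using Minkowski's
inequality, we find
$$
\|S\|_{L^n}\le C_*C_1N+\eta C_1KN=KN/2.
$$
Next insert $|S(0)|\le A+(|S(0)|-A)_+$ and $|S|\le KA+(|S|-KA)_+$ on the
right of \eqref{eq:max}. Since $C_*A+\eta KA\le KA$, the same computation
gives $\|(|S|-KA)_+\|_{L^n}\le K\delta/2$.

By continuity, both bounds hold as long as the solution is smooth and
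$t\le t_{N,A}$. Estimate \eqref{eq:P} gives the $C^1$ bound, and (L) then
shows that $T_{\max}>t_{N,A}$.
\end{proof}

\subsection{Uniform integrability and stability}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
A convergent solution has bounded curvature, so \eqref{eq:UI} is necessary.
Conversely, \eqref{eq:UI} bounds $\|S(t_j)\|_{L^n}$ by some $N$. Then
$e^{nf(t_j)}$ is bounded in $L^2$, and
$\mu_f\{|S|>A\}\le CA^{-n/2}$ at these times. For every $A'>0$,
$$
n^n\int_{\{|S|>A\}}|S|^n\,d\mu
\le\int_{\{|R_f|>A'\}}|R_f|^n\,d\mu_f+C(A')^nA^{-n/2}.
$$
Choose first $A'$ and then $A$ large. Proposition~\ref{prop:life} then
applies at every $t_j$ with the same constants. Hence $T_{\max}=\infty$, and
$f(t_j+t_{N,A})$ is bounded in $C^1$. Lemma~\ref{lem:one} gives convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We use the following stability result
\cite[Proposition~6.4 and the proof of Corollary~1.4]{CMS26}. Suppose that
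$R=0$ or that $\omega$ is positive K\"ahler--Einstein. Then there are
$\eps,\beta,C_k>0$ such that every smooth normalized initial value with
supremum norm at most $\eps$ has a global solution, with
$\|f(t)\|_{C^k}\le C_ke^{-\beta t}$ for $t\ge1$. It is therefore enough to
find $t_1\le1$ such that $\|f(t_1)\|_\infty<\eps$ when $\delta$ is small.

In both cases of the theorem, $\|Lf_0\|_{L^n}\le C\delta$. In case (i) this
is immediate. In case (ii), the trace-free Chern--Ricci form equals
$-n(\sqrt{-1}\partial\bar\partial f_0-\frac1n(Lf_0)\omega)$. The $L^n$ norm
of a $(1,1)$-form is conformally invariant, and the trace-free complex
Hessian controls $\|f_0-(f_0)_M\|_{W^{2,n}}$ by \cite[Lemma~2.2]{CMS26}.

Put $A=1+\|R\|_\infty$. For small $\delta$, Proposition~\ref{prop:life}
applies with this $A$ and a fixed $N$, and
$\|(|S(0)|-A)_+\|_{L^n}\le C\delta$. Let $\mathcal K$ be the set of
normalized $F\in W^{2,n}$ with $|LF-R/n|\le KA$ almost everywhere. By
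elliptic estimates it is compact in $C^0$. So there is $\eps'>0$ such that
$$
F\in\mathcal K,\quad\|e^{nF/2}-1\|_{L^2}\le\eps'
\quad\Longrightarrow\quad\|F\|_\infty<\eps.
$$
Since $E(f_0)\le C$, identity \eqref{eq:diss} gives
$\|e^{nf(t)/2}-e^{nf_0/2}\|_{L^2}\le C\sqrt t$. Fix $t_1\le t_{N,A}$ with
$C\sqrt{t_1}\le\eps'$.

Take any sequence of initial values with $\delta_k\to0$. Then
$e^{nf_{0,k}/2}\to1$ in $L^2$. By Proposition~\ref{prop:life}, the functions
$f_k(t_1)$ are precompact in $C^0$, and every limit point lies in
$\mathcal K$ and satisfies $\|e^{nF/2}-1\|_{L^2}\le\eps'$. Hence
$\|f_k(t_1)\|_\infty<\eps$ for large $k$. This proves the existence of the
threshold $\delta$.
\end{proof}

\end{document}
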